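\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lmult}{Lmult}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\findeg}{findeg}
\newcommand{\C}{\mathcal C}
\newcommand{\gC}{\mathfrak C}
\newcommand{\ga}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title{Degrees of vector fields on curves and the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note deals with the least degree of a vector field on projective space that is tangent to a given curve. The question goes back to Poincar\'e \cite{P}, who sought to bound the degrees of the algebraic solutions of a polynomial differential equation.

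Let $\C\subset\mathbb P^{n-1}_k$ be a reduced curve over an algebraically closed field. Let $R$ be its homogeneous coordinate ring, $\m$ the homogeneous maximal ideal, and $\varepsilon$ the Euler derivation. A vector field of degree $m$ that leaves $\C$ invariant determines an element of degree $m-1$ in $\Der_k(R)/\m^{-1}\varepsilon$. This element has zero annihilator when the vector field vanishes on no component of $\C$. The number to be estimated is therefore the faithful initial degree, $\findeg$, of this module.

For curves with at most ordinary nodes, this number is at least the $a$-invariant $a(R)$. Cerveau and Lins Neto \cite{CL} proved this in the plane, Campillo, Carnicer, and Garc\'ia de la Fuente \cite{CCF} for complete intersections, and Esteves \cite{E} for arithmetically Cohen--Macaulay curves. Chardin, Hassanzadeh, Polini, Simis, and Ulrich \cite[Theorem 4.9]{CHPSU} removed the Cohen--Macaulay hypothesis and allowed all planar singularities. Assuming that the characteristic does not divide $\deg\C$, they obtain
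\begin{equation}\label{main}
\findeg(\Der_k(R)/\m^{-1}\varepsilon)\ \ge\ a(R)+1+|\Sing(\C)|-\Lmult(R/J_R)
\end{equation}
for irreducible curves, and the same bound lowered by one for reducible curves. Here $J_R$ is the Jacobian ideal and $\Lmult$ is the Loewy multiplicity. Their proof projects $\C$ to the plane, controls the singularities of the image, and compares the two modules of derivations. The plane case is then treated by means of the Koszul homology of the partial derivatives and Sidman's theorem \cite{S} on the regularity of products of ideals.

We give a direct proof that needs none of these steps. Let $k[x_1,x_2]\subset R$ be a separable Noether normalization and let $u$ be an element of least degree in its complementary module. For a derivation $D$ we consider the single element
$$g=u\cdot\big(x_1D(x_2)-x_2D(x_1)\big)\cdot F,$$
where $F$ is a product of $\Lmult(R/J_R)-|\Sing(\C)|$ linear forms through the singular points. Two determinant computations show that $g$ is integral over $R$. Hence $\deg g\ge0$, which is the bound for reducible curves. The trace of $g$ lies in the ideal $(x_1,x_2)$, so $g$ is not a nonzero constant, and this yields \eqref{main}. Only textbook commutative algebra is used. The singularities need not be planar, and the weaker bound holds in every characteristic; see Theorem \ref{curves}.

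In \cite{CHPSU}, inequality \eqref{main} is also stated for disjoint unions of irreducible curves. We prove this as well, with one exception: disconnected nodal curves in positive characteristic for which the characteristic divides the degree of every component of maximal $a$-invariant. In that case the statement can be false, as Example \ref{counter} shows.

Several ingredients come from earlier work. Cruz and Esteves \cite[Section 4]{CE} play a section of least degree of the dualizing sheaf against the vector field, in a cohomological argument for arithmetically Cohen--Macaulay schemes. Esteves \cite[Proposition 11]{E} counts degrees on the normalization of a nodal curve. The exponents in $F$, and the use of the grading of $\overline R$, appear for plane curves in \cite[Proposition 4.4]{CHPSU}. The trace serves to prove the nonvanishing of a map in cohomology in \cite[Proposition 2.2]{EK2} and \cite[Theorem 5.2]{CHPSU}. Our contribution is to reduce the whole proof to the two properties of $g$ above.

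Section \ref{prelim} contains the two determinant computations, and Section \ref{lower} the proof of the theorem. In Section \ref{second}, which is not needed for \eqref{main}, the same trace argument gives the other general lower bound of \cite{CHPSU}, their Theorem 5.6.

\section{Preliminary results and the invariants}\label{prelim}

\begin{setting}\label{set}
Let $k$ be an algebraically closed field and $\C\subset\mathbb P_k^{n-1}$ a reduced equidimensional curve of degree $d$. Write $R=k[X_1,\dots,X_n]/I=k[x_1,\dots,x_n]$ for its homogeneous coordinate ring, $\m$ for the homogeneous maximal ideal, $Q$ for the total ring of fractions, and $\overline R$ for the integral closure. Set $\m^{-1}=R:_Q\m$, and let $\varepsilon$ be the derivation with $\varepsilon(x_i)=x_i$.

The irreducible components $\C_j$ of $\C$ have degrees $d_j$ and coordinate rings $R_j$ with quotient fields $Q_j$. Thus $Q=\prod Q_j$, and we write $1_j$ for the identity element of $Q_j$.

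After a general linear change of coordinates, $x_1,x_2$ is a system of parameters of $R$ and $dx_1,dx_2$ is a basis of each $\Omega_k(Q_j)$. Then $R$ is finite over the polynomial ring $A=k[x_1,x_2]$, and $Q_j$ is a separable extension of degree $d_j$ of the quotient field $K$ of $A$. Let $\Tr\colon Q\to K$ be the trace.
\end{setting}

\noindent{\it Faithful initial degree.} For a graded $R$-module $M$, the number $\findeg M$ is the least degree of a homogeneous element with zero annihilator. A derivation has degree $r$ if it raises degrees by $r$. If $R$ is a domain, then $\Der_k(R)/\m^{-1}\varepsilon$ is torsionfree, because $c\,\varepsilon\in\Der_k(R)$ with $c\in Q$ forces $c\,\m\subset R$. In this case its faithful initial degree equals its initial degree.

\medskip
\noindent{\it Jacobian ideal and Loewy multiplicity.} The ideal $J_R$ is generated by the images in $R$ of the maximal minors of the Jacobian matrices of all sequences of $n-2$ forms in $I$. By the Jacobian criterion, the height one primes containing $J_R$ are the ideals $\p_1,\dots,\p_t$ of the singular points of $\C$, and the rings $R_{\p_i}$ are not regular. Let $\ell_i\ge1$ be the least integer with $\p_i^{\ell_i}R_{\p_i}\subset J_RR_{\p_i}$. The Loewy multiplicity is $\Lmult(R/J_R)=\sum\ell_i$, which we take to be $0$ if $\C$ is smooth. We abbreviate
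$$N=\Lmult(R/J_R)-|\Sing(\C)|=\sum_{i=1}^t(\ell_i-1).$$

\noindent{\it The $a$-invariant and the complementary module.} Recall that $a(R)=-\indeg\omega_R$, and let
$$\gC=\{u\in Q\mid \Tr(uR)\subset A\}$$
be the complementary module. The trace form is nondegenerate and preserves degrees. Hence $u\mapsto\Tr(u\,\cdot\,)$ identifies $\gC$ with the graded $R$-module $\Hom_A(R,A)=\omega_R(2)$, and so
\begin{equation}\label{indeg}
\indeg\gC=-a(R)-2.
\end{equation}
Since the trace is $A$-linear, we have
\begin{equation}\label{trace}
\Tr\big((x_1,x_2)\,\gC\big)\subset(x_1,x_2)A.
\end{equation}
An element of $K$ that is multiplied into $A$ by both $x_1^q$ and $x_2^q$ belongs to $A$. Therefore
\begin{equation}\label{sat}
v\in Q\ \text{ and }\ \m^qv\subset\gC\ \text{ for some } q\quad\Longrightarrow\quad v\in\gC.
\end{equation}

\medskip
In the next two lemmas, $f_3,\dots,f_n$ are arbitrary forms in $I$ and $\Theta$ is their $(n-2)\times n$ Jacobian matrix over $R$. For $i<j$, let $\Delta_{ij}$ be the minor of $\Theta$ that omits columns $i$ and $j$, and set $\Delta=\Delta_{12}$.

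The first lemma is the classical containment of the K\"ahler different in the Dedekind different; see \cite{N} and \cite[\S10]{K2}. We include the usual proof.

\begin{lemma}\label{different}
Adopt Setting \ref{set}. One has $\Delta\,\gC\subset R$.
\end{lemma}

\begin{proof}
In $R\otimes_AR$ put $z_j=x_j\otimes1-1\otimes x_j$, so that $z_1=z_2=0$. Taylor expansion gives
$$0=f_i(x\otimes1)-f_i(1\otimes x)=\sum_{j=3}^n b_{ij}z_j ,$$
where the multiplication map $R\otimes_AR\to R$ sends $b_{ij}$ to $\partial f_i/\partial X_j$. Write $b=\det(b_{ij})=\sum_\nu v_\nu\otimes w_\nu$. Then $\sum v_\nu w_\nu=\Delta$, and $bz_j=0$ for all $j$ by Cramer's rule.

Let $\sigma$ and $\rho$ range over the $K$-algebra homomorphisms from $Q$ to an algebraic closure of $K$. If $\sigma\ne\rho$, then $\sigma(x_j)\neq\rho(x_j)$ for some $j$. Applying $\sigma\otimes\rho$ to $bz_j=0$ then shows that $\sum_\nu\sigma(v_\nu)\rho(w_\nu)=0$. As $\Tr=\sum\sigma$, we obtain for every $u\in \gC$ and every $\rho$
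$$\rho\Big(\sum_\nu\Tr(uv_\nu)\,w_\nu\Big)=\sum_\sigma\sigma(u)\sum_\nu\sigma(v_\nu)\rho(w_\nu)=\rho(u\Delta).$$
Thus $u\Delta=\sum_\nu\Tr(uv_\nu)\,w_\nu\in R$.
\end{proof}

Part (b) of the second lemma is an explicit form of the comparison in \cite[Section 2]{CHPSU} between a Jacobian ideal and the ideal of a vector field.

\begin{lemma}\label{minors}
Adopt Setting \ref{set}. For $D\in\Der_k(R)$ write $P_{ij}=x_iD(x_j)-x_jD(x_i)$ and $P=P_{12}$.
\begin{enumerate}
\item[(a)] If the class of $D$ in $\Der_k(R)/\m^{-1}\varepsilon$ has zero annihilator, then $P$ is a nonzerodivisor.
\item[(b)] One has $\Delta_{ij}P=\pm P_{ij}\Delta$ for all $i<j$. In particular, $J_R\,P\,\gC\subset R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $hP=0$ with $h\in R$. The derivation $h\,(x_1D-D(x_1)\varepsilon)$ kills $x_1$ and $x_2$, so it is zero by separability. Thus $hx_1$ annihilates the class of $D$. It follows that $hx_1=0$, and hence $h=0$.

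(b) Let $M$ be the $n\times n$ matrix whose rows are the $i$th and $j$th unit vectors followed by the rows of $\Theta$. Let $M'$ be the identity matrix with its first two columns replaced by $(x_1,\dots,x_n)^t$ and $(D(x_1),\dots,D(x_n))^t$. Then $\det M=\pm\Delta_{ij}$ and $\det M'=P$. Since $\varepsilon$ and $D$ are derivations of $R$, the chain rule shows that $\Theta$ annihilates those two columns. So $MM'$ is block triangular, and its diagonal blocks have determinants $P_{ij}$ and $\Delta$. This proves the identity.

Now Lemma \ref{different} gives $\Delta_{ij}P\,\gC=P_{ij}\Delta\,\gC\subset R$. As $f_3,\dots,f_n$ vary, the $\Delta_{ij}$ generate $J_R$.
\end{proof}

\section{Lower bounds for reduced curves}\label{lower}

As in \cite{CHPSU}, we call $\C$ {\it locally irreducible} if its irreducible components are pairwise disjoint.

\begin{theorem}[The case of arbitrary singularities]\label{curves}
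Adopt Setting \ref{set}.
\begin{enumerate}
\item[(a)] One has
$$\findeg(\Der_k(R)/\m^{-1}\varepsilon)\ge a(R)+|\Sing(\C)|-\Lmult(R/J_R).$$
\item[(b)] Assume that $\C$ is locally irreducible. Then $a(R)=a(R_j)$ for some $j$. If for one such $j$ the degree $d_j$ is not a multiple of the characteristic, or if $N>0$, then
$$\findeg(\Der_k(R)/\m^{-1}\varepsilon)\ge a(R)+1+|\Sing(\C)|-\Lmult(R/J_R).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a homogeneous derivation of degree $r$ whose class has zero annihilator. By Lemma \ref{minors}(a), $P=x_1D(x_2)-x_2D(x_1)$ is a nonzerodivisor of degree $r+2$. By \eqref{indeg} there is a nonzero $u\in\gC$ of degree $-a(R)-2$. The primes $\p_i$ are generated by linear forms and are not minimal, so we can choose linear nonzerodivisors $y_i\in\p_i$. The element
$$g=u\,P\,y_1^{\ell_1-1}\cdots y_t^{\ell_t-1}\in Q$$
is nonzero and homogeneous of degree $r-a(R)+N$. We must show that $\deg g\ge0$ in (a) and that $\deg g>0$ in (b).

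(a) We claim that $g\in\overline R$. Since $\overline R=\prod\overline{R_j}$ is a product of normal domains, it suffices to show that $g$ is integral over $R_\p$ for every prime $\p$ of height one.

If $J_R\not\subset\p$, then $g\in R_\p$ by Lemma \ref{minors}(b). Otherwise $\p=\p_i$ for some $i$. Then $y_i^{\ell_i-1}\p R_\p\subset J_RR_\p$, and the same lemma gives $g\,\p R_\p\subset R_\p$. Equality would make $\p R_\p$ principal, whereas $R_\p$ is not regular. So $g\,\p R_\p\subset\p R_\p$. As $\p R_\p$ is finitely generated and contains a nonzerodivisor, $g$ is integral over $R_\p$.

This proves the claim. Since $\overline R$ is nonnegatively graded, $\deg g\ge0$.

(b) The components are disjoint, so $\m^q1_j\subset R$ for all $j$ and large $q$. Hence $1_j\gC\subset\gC$ by \eqref{sat}. Thus $\gC$ is the direct sum of the complementary modules $\gC\cap Q_j$ of the rings $R_j$. It follows that $a(R)=\max a(R_j)$, and that we may take $u\in Q_j$ for any $j$ with $a(R_j)=a(R)$.

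Suppose that $\deg g=0$. The degree zero part of $\overline{R_j}$ is $k$, so $g=c\,1_j$ with $0\ne c\in k$. On the other hand, $P\in(x_1,x_2)R$ and hence $g\in(x_1,x_2)\gC$. Now \eqref{trace} gives
$$c\,d_j=\Tr(g)\in(x_1,x_2)A.$$
Thus $d_j=0$ in $k$, which contradicts the first alternative of the hypothesis.

If instead $N>0$, choose $i$ with $\ell_i>1$. The element $g$ is a nonzero constant on $\C_j$ for every choice of $y_i$, so any two choices of $y_i$ are proportional in $R_j$. These choices span the hyperplane $[\p_i]_1$ of $[R]_1$. Therefore $\dim_k[R_j]_1\le2$ and $\C_j$ is a line. Then $d_j=1$, again a contradiction.
\end{proof}

Notice that (b) applies to every locally irreducible curve in characteristic zero, and to every irreducible curve whose degree is not a multiple of the characteristic.

The theorem in \cite{CHPSU} also records weaker bounds in terms of the total Tjurina number $\tau(\C)$. They follow from a local count, which we repeat from \cite[Proposition 3.7]{CHPSU}.

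\begin{corollary}[The case of planar singularities]\label{planar}
In addition to Setting \ref{set}, assume that $\C$ has at most planar singularities. Then both bounds of Theorem \ref{curves} remain valid with $\Lmult(R/J_R)$ replaced by
$$\tau(\C)-\sum_{p\in\Sing(\C)}\binom{e(\mathcal O_{\C,p})-1}{2}.$$
Moreover, $N=0$ if and only if $\C$ has at most ordinary nodes.
\end{corollary}

\begin{proof}
Let $p$ be the point defined by $\p_i$. Write $\widehat{\mathcal O}_{\C,p}=k[[x,y]]/(f)$ and let $e\geq 2$ be the order of $f$. The ring $R_{\p_i}$ is the extension $\mathcal O_{\C,p}(z)$ by a transcendental $z$, and the Jacobian ideals correspond. Hence $\ell_i$ is the Loewy length of $T=k[[x,y]]/(f,f_x,f_y)$, whose length is the Tjurina number $\tau_p$.

Let $h$ be the Hilbert function of the local ring $T$. It is positive exactly for $0\le q<\ell_i$. Since $f,f_x,f_y\in(x,y)^{e-1}$, we have $h(q)=q+1$ for $0\le q\le e-2$. Therefore
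$$\tau_p-\ell_i=\sum_{q=0}^{\ell_i-1}(h(q)-1)\ge\sum_{q=0}^{e-2}q=\binom{e-1}2 .$$
Summing over the singular points gives the first assertion. Finally, $\ell_i=1$ if and only if $(f_x,f_y)=(x,y)$, which means that $p$ is an ordinary node.
\end{proof}

Theorem \ref{curves} and Corollary \ref{planar} contain all of \cite[Theorem 4.9]{CHPSU}, apart from the exception named in the introduction. There the condition on the characteristic is imposed on $d$, but the reduction to a component requires it for $d_j$. The next example shows that the distinction matters. It rests on the phenomenon described in \cite[Remark 14]{E}.

\begin{example}\label{counter}
Let $k$ have characteristic $3$ and set $f=xyz-x^3-y^3$. In $\mathbb P^4_k$, with coordinates $x,y,z,v,w$, let $\C$ be the disjoint union of the irreducible nodal cubic $V(f,v,w)$ and the line $V(x,y,z)$. This curve is locally irreducible of degree $4$, and $|\Sing(\C)|=\Lmult(R/J_R)=1$. Moreover $a(R)=\max\{0,-2\}=0$, so the right-hand side of \eqref{main} equals $1$.

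The derivation $D=x\,\partial_x-y\,\partial_y+v\,\partial_w$ has degree $0$ and kills $f$. It therefore preserves the ideals of both components and acts on $R$. If $hD\in\m^{-1}\varepsilon$, then $h$ annihilates
$$zD(x)-xD(z)=xz\qquad\text{and}\qquad vD(w)-wD(v)=v^2 .$$
Since $xz+v^2$ is a nonzerodivisor, $h=0$. Thus $\findeg(\Der_k(R)/\m^{-1}\varepsilon)\le0$, and \eqref{main} fails.
\end{example}

\section{Lower bounds in terms of the degree of a Jacobian scheme}\label{second}

We now reprove \cite[Theorem 5.6]{CHPSU}, which extends a bound of du Plessis and Wall \cite{dPW} for plane curves. As in that paper, the key step is an estimate of Esteves and Kleiman for the number of zeros of a vector field on $\C$; see \cite[Corollary 4.5]{EK2} and \cite[Section 6]{EK1}. We deduce this estimate from \eqref{trace}.

Here we quote one classical fact, namely that K\"ahler forms of top degree are regular differential forms \cite{K1}, \cite[\S3]{L}. Precisely, the image of $\bigwedge^2\Omega_k(R)$ in $\bigwedge^2\Omega_k(Q)$ lies in $\gC\,dx_1\wedge dx_2$. The references treat domains; for reducible curves one applies the result to each $R_j$ and adds the traces.

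For a homogeneous ideal $\ga$ of positive height, let $\deg(R/\ga)$ be the constant Hilbert polynomial of $R/\ga$. It equals the multiplicity $e(R/\ga)$ if $\ga$ has height one, and is $0$ otherwise.

\begin{theorem}\label{jacobian}
In addition to Setting \ref{set}, assume that $d>1$ is not a multiple of the characteristic. Let $f_3,\dots,f_n$ be forms that generate $I$ generically. Set $\delta=\sum(\deg f_i-1)$ and $J=(\Delta_{ij}\mid i<j)$. Then
$$\findeg(\Der_k(R)/\m^{-1}\varepsilon)\ge\delta-2-\frac{\deg(R/J)-\delta}{d-1}.$$
\end{theorem}

\begin{proof}
Let $D$, $r$, and $P$ be as in the proof of Theorem \ref{curves}, and set $\ga=(P_{ij}\mid i<j)$. Lemma \ref{minors}(b) gives $PJ=\Delta\ga$. The ideal $J$ has positive height by the Jacobian criterion, so $\Delta$ is a nonzerodivisor. Thus $J(-r-2)\cong\ga(-\delta)$, and comparing Hilbert polynomials yields
$$\deg(R/\ga)=\deg(R/J)+(r+2-\delta)\,d.$$
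The assertion is therefore equivalent to $\deg(R/\ga)\ge r+2$.

Suppose instead that the finite scheme $Z=V(\ga)$ has length at most $r+1$. The fractions $D(x_i)/x_i$ glue to a section of $\mathcal O_Z(r)$. A scheme of length at most $r+1$ imposes independent conditions on forms of degree $r$, so this section comes from some $h\in[R]_r$. Replacing $D$ by $D-h\varepsilon$ does not change the $P_{ij}$. Hence we may assume that $\m^qD(x_i)\subset\ga$ for all $i$ and some $q$.

Evaluating $2$-forms on the pair $(\varepsilon,D)$ shows that $dx_i\wedge dx_j=(P_{ij}/P)\,dx_1\wedge dx_2$. The quoted fact then gives $P^{-1}\ga\subset\gC$, and so $D(x_i)/P\in\gC$ by \eqref{sat}. Therefore
$$1=x_1\frac{D(x_2)}P-x_2\frac{D(x_1)}P\in(x_1,x_2)\gC .$$
By \eqref{trace}, $d=\Tr(1)$ is zero in $k$, a contradiction.
\end{proof}

The remaining case of \cite[Theorem 5.6]{CHPSU} is the bound $a(R)+1$ for smooth complete intersections. These curves are irreducible, so Theorem \ref{curves}(b) applies. The statement over a perfect field follows by passing to the algebraic closure.

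\end{document}
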